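\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathrm H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sl}{\mathcal S_{\mathrm{loc}}}
\newcommand{\Nl}{\mathcal N_{\mathrm{loc}}}
\newcommand{\pc}{p_{\mathrm{conf}}}

\begin{document}
\title[The Strauss exponent on manifolds with a conic end]{The Strauss exponent on nontrapping manifolds with a conic end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence of small solutions to semilinear wave equations, for every power between the Strauss exponent and the conformal exponent, on nontrapping manifolds which are conic near infinity. The dimension $n\geq3$ and the cross section are arbitrary, and the Strauss exponent is sharp. We also show that the weighted Strichartz inequality behind the Euclidean theorem is false in this setting when $n\geq12$. The key points are regularity along the conformal Killing field and a chain rule for $|u|^p$ of order larger than $p$.
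\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq3$, and put $\HH=-\Delta_g$ and $\Box=\partial_t^2+\HH$. We consider real solutions of
\begin{equation}\label{eq}
\Box u=F(u),\qquad u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{equation}
where $F(u)=c_1|u|^p+c_2|u|^{p-1}u$ with $c_1,c_2\in\R$. The basic question is how small $p$ can be if all small compactly supported data are to have global solutions.

On $\R^n$, Strauss \cite{Str} conjectured that the threshold is the positive root $p_S$ of
\[
(n-1)p^2-(n+1)p-2=0,
\]
as John \cite{John} had shown for $n=3$. Blow-up below $p_S$ in higher dimensions is due to Sideris \cite{Sid}. The usual Strichartz estimates give global existence only down to the conformal power $\pc=1+\frac4{n-1}$; see \cite{LS}. The range $p_S<p<\pc$ was settled in all dimensions by Georgiev, Lindblad and Sogge \cite{GLS}; see also Tataru \cite{Tat}. They proved that the forward solution of $\Box u=f$, with $f$ supported in $t-r\geq1$, satisfies
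\begin{equation}\label{gls}
\|(t^2-r^2)^{\gamma_1}u\|_{L^q}\lesssim\|(t^2-r^2)^{\gamma_2}f\|_{L^{q'}},\qquad
\gamma_1<\gamma_*:=\tfrac{n-1}2-\tfrac nq,\quad\gamma_2>\tfrac1q,
\end{equation}
for $2\leq q\leq\frac{2(n+1)}{n-1}$, and applied this with $q=p+1$.

For nontrapping obstacles \cite{HMSSZ}, asymptotically Euclidean manifolds \cite{WY} and asymptotically flat space-times \cite{LMSTW,MW}, the published results reach $p_S$ in dimensions $n\leq4$; see also \cite{AMW}. In all of them the geometry at infinity is Euclidean. On nontrapping asymptotically conic manifolds, Zhang \cite{Z} proved the global-in-time Strichartz estimates and deduced small data global existence for $\pc\leq p\leq1+\frac4{n-2}$. Below $\pc$ a new obstruction appears. Strichartz estimates are insensitive to conjugate points, but \eqref{gls} is a dispersive estimate, and dispersion is weakened by focusing in the cross section \cite{JZ}. The purpose of this article is to show that the critical power is nevertheless $p_S$.

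Let us describe the setting. We say that $M$ has a \emph{conic end} if outside a compact set it is isometric to $[r_0,\infty)\times Y$ with the metric $dr^2+r^2g_Y$, where $(Y,g_Y)$ is any closed connected Riemannian manifold. These are the manifolds called perfectly conic near infinity in \cite{Z}. We extend $r$ to a smooth positive function on $M$, with $r\leq r_0$ on the compact part. We call $M$ \emph{nontrapping} if every geodesic leaves every compact set. By a solution of \eqref{eq} we mean a distributional solution in $L^{p+1}_{\mathrm{loc}}$ whose support is compact on bounded time intervals.

Our main result is the following.

\begin{theorem}[Global existence]\label{main}
Let $M$ be a nontrapping manifold of dimension $n\geq3$ with a conic end, and let $p_S<p<\pc$. For every compact $K\subset M$ there are $\epsilon_0,t_1>0$ such that, if $(u_0,u_1)$ is supported in $K$ and
\[
\epsilon:=\|u_0\|_{H^2}+\|u_1\|_{H^1}\leq\epsilon_0,
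\]
then \eqref{eq} has a unique global solution. It belongs to $C([0,\infty);H^{1/2})$, it is supported in $r\leq t+t_1-1$, and
\begin{equation}\label{decay}
\big\|((t+t_1)^2-r^2)^\gamma u\big\|_{L^{p+1}([0,\infty)\times M)}\leq C_\gamma\epsilon,\qquad 0\leq\gamma<\tfrac{n-1}2-\tfrac n{p+1}.
\end{equation}
\end{theorem}

Together with \cite{Z}, this covers $p_S<p\leq1+\frac4{n-2}$. The lower limit cannot be improved, by the standard test function argument.

\begin{theorem}[Blow-up]\label{blow}
Let $M$ have a conic end, $F(u)=|u|^p$ and $1<p<p_S$. If $u_0,u_1\in C_c^\infty(M)$ are nonnegative and not both zero, then \eqref{eq} has no global solution.
\end{theorem}

The decay \eqref{decay} is the same as on $\R^n$. This is so although the linear estimate which produces it on $\R^n$ is not available.

\begin{theorem}[Failure of the weighted Strichartz inequality]\label{fail}
Let $n\geq12$, and let the cross section of the end of $M$ be the round sphere of radius $\frac12$. For every $p\in[p_S,\pc]$, the inequality \eqref{gls} with $q=p+1$ is false on $M$ when $\gamma_1$ and $\gamma_2$ are close to $\gamma_*$ and $1/q$. There are nontrapping manifolds of this kind.
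\end{theorem}

\begin{remark}
The weights excluded by Theorem \ref{fail} are the ones used in \cite{GLS} when $p$ is near $p_S$. So Theorem \ref{main} cannot be obtained by transferring \eqref{gls} to $M$.
\end{remark}

\begin{remark}
The proof uses that the end is exactly conic, that $u$ is real and that $F$ is homogeneous. We do not treat the general asymptotically conic metrics of \cite{Z}, nor the power $p=p_S$.
\end{remark}

We sketch the proof of Theorem \ref{main}. We divide the forward light cone into dyadic blocks in $t-r$ and $t+r$. If a wave turns through a small angle in $Y$ between two blocks, it meets no conjugate point and obeys the Euclidean dispersive estimate. For the remaining waves we use no dispersive estimate. Instead we propagate regularity along the conformal Killing field $Z=(t^2+r^2)\partial_t+2tr\partial_r$, which needs only the usual Strichartz estimates. The conformal inversion turns $Z$ into $\partial_t$. Hence this regularity becomes Sobolev regularity up to null infinity, and Sobolev embedding gives the missing decay, however the wave focuses.

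In high dimensions this argument needs almost $\frac32$ derivatives along $Z$, while $p$ is close to $1$. The extra half derivative is available because a real function cannot cross zero steeply too often. This observation goes back to Bourdaud and Meyer \cite{BM}; see Kateb \cite{Kat} for $|u|^p$. Conformal methods for global existence go back to Christodoulou \cite{Chr}. Our passage from the exact cone to $M$ follows the scheme of Smith and Sogge \cite{SS} and Burq \cite{Burq}.

This paper is organized as follows. In Section 2 we prove a weighted linear estimate on the metric cone, and in Section 3 we transfer it to $M$. Section 4 contains the nonlinear estimate. We prove Theorem \ref{main} in Section 5, and Theorems \ref{blow} and \ref{fail} in Section 6.

\section{The conformal inversion and estimates on the metric cone}

In this section we fix the function spaces and study the linear equation on the cone $C(Y)=(0,\infty)\times Y$, with the Friedrichs Laplacian. After rescaling we assume $r_0=1$ and $K\subset\{r\leq1\}$.

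\subsection{Exponents and norms}
Fix $p\in(p_S,\pc)$ and put
\[
q=p+1,\quad \theta=1-\tfrac2q,\quad q_0=\tfrac{2(n+1)}{n-1},\quad m=\tfrac{(n-1)(p-1)}2,\quad b=\tfrac mq=\tfrac{(n-1)\theta}2 .
\]
The condition $p<\pc$ is equivalent to each of $m<2$, $q<q_0$ and $(n+1)\theta<2$. The condition $p>p_S$ reads $p(m-1)>1$, and gives $\frac1p<b<m-1$. Choose
\[
b<\mu<m-1,\qquad \max(\mu,\tfrac12)<\beta<1,\qquad 1+\tfrac1q<a<\tfrac32,
\]
and $\kappa=\min\big(\frac{m-1-\mu}3,\frac b2\big)$. Then
\begin{equation}\label{exp}
\mu p>1,\qquad \mu(p-1)>2-m .
\end{equation}

The following definitions apply to both $M$ and $C(Y)$. Let $U=t-r$ and $V=t+r$. For dyadic $S,R\geq1$ with $S\leq2R$, the \emph{block} $B=B(S,R)$ is the set $\{S/4\leq U\leq4S,\ R/4\leq V\leq4R\}$. We write $B'=B(S',R')$. Put
\[
\|u\|_B=R^{\frac{n-1}2}(SR^n)^{-\frac1q}\|u\|_{L^q(B)},\qquad
\|f\|_B^*=SR^{\frac{n+1}2}(SR^n)^{-\frac1{q'}}\|f\|_{L^{q'}(B)} .
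\]
These norms are invariant under the $\dot H^{1/2}$ scaling of solutions and of sources. By H\"older's inequality,
\begin{equation}\label{holder}
\||u|^{p-1}v\|_B^*\leq SR^{1-m}\|u\|_B^{p-1}\|v\|_B .
\end{equation}

Let $\Gamma$ be a finite family of vector fields spanning $TY$, extended smoothly to the compact part of $M$. Let $\nu=(-\Delta_Y+(n-2)^2/4)^{1/2}$. Then $\|\nu v\|\sim\|v\|+\|\Gamma v\|$ in $L^k(Y)$ for $1<k<\infty$. Define
\[
Z=(t^2+r^2)\partial_t+2tr\nabla r,\qquad \cZ=r^{-\frac{n-1}2}\,Z\,r^{\frac{n-1}2}.
\]
Where the metric is conic, $Z=U^2\partial_U+V^2\partial_V$ and $\cZ=Z+(n-1)t$. For a small constant $c_0$ and times $|h|\leq c_0/R$, the flow of $Z$ moves $B$ into its neighbouring blocks, and changes $r$ and the volume by bounded factors. We do not display the resulting finite sums over neighbouring blocks. Set
\[
[u]_B=\|R^{-1}\cZ u\|_B+\sup_{0<|h|\leq c_0}|h|^{1-a}\big\|(e^{h\cZ/R}-1)R^{-1}\cZ u\big\|_B .
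\]
For functions supported in $U\geq2$ our norm is
\[
\|u\|_X=\sup_B\Big\{S^\mu\big(\|u\|_B+\|\Gamma u\|_B\big)+R^\mu(S/R)^{\frac b2+\kappa}[u]_B\Big\}.
\]

We record how $[u]_B$ will be estimated. Let $u=\sum u_{R',\lambda}$ near $B$, the sum being over dyadic $R'\lesssim R$ and $\lambda\geq1$. Then
\begin{equation}\label{sum}
\|\cZ^ju_{R',\lambda}\|_B\leq A(\lambda R')^j\lambda^{-a}R'^{-\mu}\ \ (j=1,2)\quad\Longrightarrow\quad[u]_B\lesssim AR^{-\mu}.
\end{equation}
Indeed, with $z=\lambda R'/R$, the sums over $\lambda$ of $\lambda^{-a}z$ and of $\lambda^{-a}\min(z,|h|z^2)$ are $O(R'/R)$ and $O(|h|^{a-1}(R'/R)^a)$. The sums over $R'$ converge because $\mu<1$.

\subsection{Strichartz estimates and the inversion}
Let $E_0$ be the forward solution operator on $C(Y)$. Let $Pf$ be the free wave $\int_\R\HH^{-1/2}\sin((t-s)\sqrt\HH)f(s)\,ds$. It equals $E_0f$ outside the causal past of $\operatorname{supp}f$. For a free wave $W$ we write $\|W\|_{\cH^s}$ for the conserved $\dot H^s\times\dot H^{s-1}$ norm of its Cauchy data.

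On a relatively compact smooth region of space we shall use a pseudodifferential operator $Q$ in $(t,z)$ of order $-2$. It is invariant under time translations, its kernel is supported near the diagonal, and it inverts $\Box$ away from the characteristic set. Thus
\begin{equation}\label{Q}
\mathrm{Id}=\Box Q+\Pi,
\end{equation}
where $\Pi$ has order $0$ and is microsupported where the time and space frequencies are comparable.

Let $\widetilde\cN$ be the sum of $L^{q_0'}$, of $L^1_t\dot H^{-1/2}$, and of the spaces of sources supported in an annulus $r\sim\rho$ with the norm $\|\rho^{\frac{n+3}2}f(\rho t,\rho z)\|_{H^{-1/2}(\R\times C(Y))}$.

\begin{lemma}\label{lem:str}
For $f$ compactly supported in time,
\[
\|E_0f\|_{L^{q_0}\cap L^\infty_t\dot H^{1/2}}+\|Pf\|_{\cH^{1/2}}\lesssim\|f\|_{\widetilde\cN}.
\]
Moreover, for $\chi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{kss}
\|\chi(r)E_0f\|_{L^2_tH^{1/2}}\lesssim\|f\|_{L^{q_0'}+L^1_t\dot H^{-1/2}} .
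\end{equation}
\end{lemma}

\begin{proof}
For the first two summands of $\widetilde\cN$, the first bound is the Strichartz estimate of Zhang and Zheng \cite[Theorem 1.1]{ZZ}. Next, $\int_\rho^{2\rho}J_l(x)^2dx\lesssim\min(1,\rho^2)$ uniformly in the order $l\geq\frac12$. By the Hankel transform and Plancherel's theorem, $\|\chi W\|_{L^2_{t,z}}\lesssim\|W\|_{\cH^s}$ for $s=0,1$. Applying the case $s=0$ to $\partial_tW$ and using the equation, we get $\|\chi W\|_{L^2_tH^1}\lesssim\|W\|_{\cH^1}$. By interpolation, $\|\chi W\|_{L^2_tH^{1/2}}\lesssim\|W\|_{\cH^{1/2}}$.

Since $q_0'<2<q_0$, duality and the Christ--Kiselev lemma \cite{CK} now give \eqref{kss}. They also give the first bound for $f\in L^2_tH^{-1/2}$ supported in $r\sim1$. For $f\in H^{-1/2}_{t,z}$ we use \eqref{Q}, noting that $Qf\in H^{3/2}_{t,z}$ and $\Pi f\in L^2_tH^{-1/2}$. Other annuli follow by scaling.
\end{proof}

For $\psi=r^{\frac{n-1}2}u$, the equation $\Box u=f$ on the cone reads
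\begin{equation}\label{null}
(V-U)^2\partial_U\partial_V\psi+(\nu^2-\tfrac14)\psi=r^{\frac{n+3}2}f .
\end{equation}
The left side is invariant under the inversion $\iota:(U,V)\mapsto(-1/U,-1/V)$. This map sends the forward light cone onto the backward one, and preserves the causal order and local finiteness of energy. Define $\tilde u\circ\iota=(UV)^{\frac{n-1}2}u$ and $\tilde f\circ\iota=(UV)^{\frac{n+3}2}f$. Then $u=E_0f$ implies $\tilde u=E_0\tilde f$ in the backward cone. The derivatives $\partial_t\tilde u$ and $\partial_t\tilde f$ correspond to $\cZ u$ and $(\cZ+4t)f$. We set $\|f\|_\cN=\|\tilde f\|_{\widetilde\cN}$, and note that $\|\tilde f\|_{L^{q_0'}}=\|f\|_{L^{q_0'}}$.

\begin{lemma}\label{lem:block}
We have $\|E_0f\|_B\lesssim(R/S)^{\frac b2+\kappa}\|f\|_\cN$. If $f$ is supported in $B$, then
\[
\|\tilde f\|_{L^{q_0'}+L^1_t\dot H^{-1/2}}\lesssim(R/S)^\kappa\min\big\{(R/S)^{\frac b2}\|f\|_B^*,\ \|f\|_B^*+\|\Gamma f\|_B^*\big\}.
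\]
\end{lemma}

\begin{proof}
Scale so that $S=1$. If $R\lesssim1$, use H\"older's inequality. Otherwise $\iota(B)$ lies in $\{|t|\sim1,\ r\sim1\}$, and its time slices are shells of thickness $O(1/R)$. Let $\|\cdot\|_{(k)}$ be the $L^k$ norm for the normalized measure on $\iota(B)$. Then $\|u\|_B\sim\|\tilde u\|_{(q)}$ and $\|f\|^*_B\sim R^{-1}\|\tilde f\|_{(q')}$.

On $r\sim1$ we have $\dot H^{1/2}\subset L^k_rL^2_y$ for all $k<\infty$. Hence the normalized $L^q_{t,r}L^2_y$ norm of any $v$ on $\iota(B)$ is at most $CR^\kappa\|v\|_{L^\infty_t\dot H^{1/2}}$. By duality on each slice, $\|\tilde f\|_{L^1_t\dot H^{-1/2}}$ is at most $CR^{\kappa-1}$ times the normalized $L^{q'}_{t,r}L^2_y$ norm of $\tilde f$. Also
\[
\|v\|_{(q_0)}\lesssim R^{1/q_0}\|v\|_{L^{q_0}},\qquad\|\tilde f\|_{L^{q_0'}}\lesssim R^{1/q_0-1}\|\tilde f\|_{(q_0')} .
\]
If $\frac1q=\frac{1-\tau}2+\frac\tau{q_0}$, then $\tau/q_0=b/2$. So H\"older's inequality and Lemma \ref{lem:str} give the first claim. Splitting $\tilde f$ by height into an $L^{q_0'}$ part and an $L^2$ part gives the first entry of the minimum. The second entry follows from $W^{1,q'}(Y)\subset L^2(Y)$, which holds because $b<1$.
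\end{proof}

\subsection{Estimates between two blocks}
The first estimate replaces dispersion by regularity along $Z$. It holds whatever the conjugate points of $Y$ are.

\begin{lemma}\label{lem:free}
Let $f$ be supported in $B'$, with $\|(\cZ+4t)^jf\|_\cN\leq\Omega^j$ for $j=0,1,2$. If $S>16S'$ or $R>16R'$, then
\[
\|E_0f\|_B+\|\Gamma E_0f\|_B\lesssim(\Omega/S)^\beta+(\Omega/S)^{1+\frac1q}.
\]
\end{lemma}

\begin{proof}
Scale so that $S=1$, which replaces $\Omega$ by $\Omega/S$. The block $B$ does not meet the causal past of $B'$. So on $\iota(B)$ we have $\tilde u=W:=P\tilde f$. By Lemma \ref{lem:str} and interpolation, $\|W\|_{\cH^s}\lesssim\Omega^{s-1/2}$ for $\frac12\leq s\leq\frac52$.

Let $W_\rho(t,z)=\rho^{\frac{n-1}2}W(\rho t,\rho z)$. For $1\leq s\leq2$ and every $t$,
\begin{equation}\label{annulus}
\|(W_\rho,\partial_tW_\rho)(t)\|_{H^s\times H^{s-1}(r\sim1)}\lesssim\rho^{s-\frac12}\|W\|_{\cH^s}+\rho^\beta\|W\|_{\cH^{\beta+1/2}} .
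\end{equation}
To see this, scale to $\rho=1$ and split $W$ at frequency $1$. For the high frequencies use elliptic regularity and interpolation. For the low frequencies use elliptic regularity and the Sobolev embedding $\dot H^\sigma\subset L^{2n/(n-2\sigma)}$, valid on the cone for $0\leq\sigma<\frac n2$ (see \cite{ZZ}), with $\sigma=\beta\pm\frac12$.

Take $s=\frac32+\frac1q$. Then $s-1\geq n\theta/2$, so $H^s\subset W^{1,q}$ locally in $n$ dimensions. If $R\lesssim1$, then $\iota(B)\subset\{|t|\sim1,\ r\lesssim1\}$. By \eqref{annulus}, the $L^q$ norms of $W(t)$ and $\Gamma W(t)$ on $r\sim\rho\lesssim1$ are at most $C\rho^{\beta+1/2-n\theta/2}(\Omega^\beta+\Omega^{1+1/q})$. This is summable over dyadic $\rho$, since $n\theta/2<1$.

If $R\gg1$, then $\iota(B)$ is foliated by pieces of the null cones $t+r=\text{const}$ lying in $r\sim1$. The $H^s$ norm of $W$ on each piece is bounded by the supremum in $t$ of the left side of \eqref{annulus} with $\rho=1$. For $s=1$ this is the local energy flux inequality. For $s=2$ it follows by differentiating the equation, and in between by interpolation. We apply Sobolev embedding on each piece and average.
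\end{proof}

The second estimate is dispersive, and concerns only small angles in $Y$.

\begin{lemma}\label{lem:disp}
There is $C_0$ such that, if $f$ is supported in $B'$ and $R'\geq C_0S$, then $\|E_0f\|_B\lesssim(R'/S)^b\|f\|^*_{B'}$.
\end{lemma}

\begin{proof}
By causality we may assume $S'\lesssim S$ and $R'\lesssim R$. The region $\{U\leq4S,\ V\geq R'/4\}$ avoids $r=0$. So we can solve \eqref{null} by its Riemann function, which is a Legendre function (compare \cite{CT}). With $G=r^{\frac{n-1}2}f$,
\begin{equation}\label{riemann}
\psi(U,V)=\frac14\iint_{U'\leq U,\,V'\leq V}P_{\nu-1/2}(\cos\alpha)\,G(U',V')\,dU'dV',
\end{equation}
where
\[
\sin^2\frac\alpha2=\frac{U-U'}{V-U}\cdot\frac{V-V'}{V'-U'} .
\]
The Mehler--Dirichlet formula says that
\[
P_{\nu-1/2}(\cos\alpha)=\frac1{\pi\sqrt2}\int_{-\alpha}^\alpha\frac{e^{i\nu s}\,ds}{(\cos s-\cos\alpha)^{1/2}} .
\]
It shows that this function is bounded for $\alpha\leq3\pi/4$, and that for $\nu\alpha\gtrsim1$
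\begin{equation}\label{legendre}
P_{\nu-1/2}(\cos\alpha)=\sum_\pm e^{\pm i\nu\alpha}c_\pm(\nu\alpha,\alpha).
\end{equation}
Here $c_\pm$ are classical elliptic symbols of order $-\frac12$ in the first variable, smooth in $\alpha\in[0,3\pi/4]$.

Consider first the operator in the variables $\xi,\eta\sim1$ with kernel $P_{\nu-1/2}(\cos\alpha)$, where $\sin^2\frac\alpha2=\delta\xi\eta$ and $\delta$ is small. We claim that its norm from $L^{q'}(d\eta\,dy)$ to $L^q(d\xi\,dy)$ is $O(\delta^{-b})$. For the frequencies $\nu\lesssim\delta^{-1/2}$ this is Bernstein's inequality. For the frequencies $\nu\sim L=\ell\delta^{-1/2}$, with $\ell\geq1$ dyadic, we use \eqref{legendre}. The short time dispersive estimate on $Y$ (see \cite{Sogge}) bounds the $L^1\to L^\infty$ norm by
\[
CL^{n-1}\ell^{-\frac{n-2}2}\ell^{-\frac12}=C\delta^{-\frac{n-1}2}\ell^{\frac{n-1}2}.
\]
On each eigenspace the phase satisfies $\partial_\xi\partial_\eta(\nu\alpha)\sim\ell$. So H\"ormander's oscillatory integral estimate bounds the $L^2$ norm by $C\ell^{-1/2}\ell^{-1/2}$. Interpolation gives $C\delta^{-b}\ell^{(n+1)\theta/2-1}$, which is summable in $\ell$. This proves the claim.

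Now restrict \eqref{riemann} to $U-U'\sim d_1\lesssim S$ and $V-V'\sim d_2\lesssim R$, with $d_1,d_2$ dyadic. For fixed $U'$ and $V$, the two factors of $\sin^2\frac\alpha2$ are functions of $U$ alone and of $V'$ alone. Their sizes are $d_1/R$ and $d_2/R'$, and their derivatives have sizes $1/R$ and $R/R'^2$. Put $\delta=d_1d_2/(RR')\lesssim1/C_0$. By the claim, the norm from $L^{q'}(dV'dy)$ to $L^q(dU\,dy)$ is $O(\delta^{-b}(d_1d_2R'/R)^{1/q})$.

Next apply H\"older's inequality in $U'$ on intervals of length $d_1$, and in $V$ on intervals of length $d_2$. Each resulting rectangle interacts with boundedly many others, and $q'\leq q$. So the restricted operator has $L^{q'}\to L^q$ norm at most
\[
C\Big(\frac{d_1d_2}{RR'}\Big)^{-b}\Big(d_1\min(d_1,S')\,d_2^2\,\frac{R'}R\Big)^{1/q}.
\]
We have $2/q>b$, and only $d_1\sim S$ occurs if $S'\ll S$. Hence the sum over $d_1,d_2$ is $O((R'/S)^b(SS'RR')^{1/q})$. This proves the lemma, because $\|u\|_B\sim(SR)^{-1/q}\|\psi\|_{L^q}$ and $\|f\|^*_{B'}\sim(S'R')^{1/q}\|G\|_{L^{q'}}$ for the measure $dU\,dV\,dy$.
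\end{proof}

\subsection{The weighted estimate on the cone}
We consider sources of the form
\begin{equation}\label{dec}
f=\sum_Bf_B,\qquad f_B=\sum_{\lambda\geq1\text{ dyadic}}f_{B,\lambda},\qquad\operatorname{supp}f_{B,\lambda}\subset B\cap\{U\geq2\},
\end{equation}
and the condition
\begin{equation}\label{A1}
\|f_B\|_B^*+\|\Gamma f_B\|_B^*\lesssim S^{1-\mu p}R^{1-m}.
\end{equation}

\begin{proposition}\label{prop:cone}
Let $f$ be as in \eqref{dec}, with
\begin{equation}\label{H1}
\|(\cZ+4t)^jf_{B,\lambda}\|_\cN\lesssim(\lambda R)^j\lambda^{-a}R^{-\mu}(S/R)^\kappa
\end{equation}
for $j=0,1,2$. Suppose that for each $B$ either \eqref{A1} holds, or $S=R$ and $\|\nu f_B\|_\cN\lesssim R^{-\mu}$. Then $\|E_0f\|_X\lesssim1$.
\end{proposition}

\begin{proof}
On $B$ only the blocks with $S'\lesssim S$ and $R'\lesssim R$ contribute. The bound for $[E_0f]_B$ follows from Lemma \ref{lem:block}, \eqref{H1} summed in $S'$, and \eqref{sum}. To bound $\|E_0f\|_B+\|\Gamma E_0f\|_B$ we use that $\nu$ commutes with $E_0$, and distinguish three cases.

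$\bullet$ Let $R'\geq C_0S$. Then \eqref{A1} holds for $B'$. By Lemma \ref{lem:disp}, these blocks contribute at most a constant times
\[
\sum_{S'}\sum_{R'\geq C_0S}(R'/S)^bS'^{1-\mu p}R'^{1-m}\lesssim S^{1-m}\leq S^{-\mu}.
\]

$\bullet$ Let $R'<C_0S$, and either $S>16S'$ or $R>16R'$. By Lemma \ref{lem:free}, the contribution is at most a constant times
\[
\sum_{R'<C_0S}\sum_\lambda\lambda^{-a}R'^{-\mu}\big((\lambda R'/S)^\beta+(\lambda R'/S)^{1+\frac1q}\big)\lesssim S^{-\mu}.
\]

$\bullet$ For the remaining boundedly many blocks, $S,R,S',R'$ are all comparable. By \eqref{exp}, $\|\nu f_{B'}\|_\cN\lesssim S^{-\mu}$ under either hypothesis, and Lemma \ref{lem:block} applies.
\end{proof}

\section{The weighted estimate on the manifold}

In this section we transfer Proposition \ref{prop:cone} to $M$. Let $E$ be the forward solution operator on $M$. Let $\chi_k(r)$ be a smooth cutoff equal to $1$ for $r\leq k$ and to $0$ for $r\geq k+1$. We fix a large time $T_0$, depending only on $M$. All functions below are supported in $t\geq T_0-4$.

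\subsection{Local estimates and packets}
Put $\Sl=L^{q_0}\cap L^2_tH^{1/2}$ and $\Nl=L^{q_0'}+L^2_tH^{-1/2}$. Nontrapping enters through two known facts, valid for $\chi\in C_c^\infty(M)$. The first is
\begin{equation}\label{M1}
\|\chi E\chi f\|_{\Sl}\lesssim\|f\|_{\Nl}.
\end{equation}
Here the bound $L^{q_0'}\to L^{q_0}$ is \cite[Theorem 1.1]{Z}. The bound $L^2_tH^{-1/2}\to L^2_tH^{1/2}$ and its homogeneous version follow by Plancherel's theorem from the estimate $\|\chi(\HH-(\tau\pm i0)^2)^{-1}\chi\|_{L^2\to L^2}\lesssim\langle\tau\rangle^{-1}$ of \cite{VZ,GHS}. The mixed bounds follow from \cite{CK}.

The second fact is that for large $t$ the kernel $k(t,z,z')$ of $\chi\HH^{-1/2}\sin(t\sqrt\HH)\chi$ is smooth, with
\begin{equation}\label{M2}
|\partial_t^j\partial_{z,z'}^\alpha k|\leq C_{j,\alpha}t^{1-n-j}.
\end{equation}
Indeed, on compact sets the spectral measure of $\sqrt\HH$ is conormal at zero energy and vanishes there to order $n-1$; see \cite[Theorem 1.2 and Corollary 1.3]{GHS}. The other energies contribute $O(t^{-\infty})$ by \cite{HW}.

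Let $T,\lambda\geq1$ be dyadic and put $\omega=\lambda/T$. A function $w$ supported in $\{t\sim T,\ r\lesssim1\}$ is a \emph{$(T,\lambda)$-packet of size $c$}, in a given norm, if
\[
\|\partial_t^j\partial_z^\alpha w\|\leq C_{j,\alpha}\,c\,\omega^j(1+\omega)^{|\alpha|}\quad\text{for all }j,\alpha .
\]
The coefficients of $Z-t^2\partial_t$ are $O(T)$ there, and $T(1+\omega)\lesssim\lambda T$. So an equivalent condition is
\begin{equation}\label{packet}
\|\partial_{t,z}^\alpha Z^jw\|\leq C_{j,\alpha}\,c\,(\lambda T)^j(1+\omega)^{|\alpha|}\quad\text{for all }j,\alpha .
\end{equation}
Smooth cutoffs in $t/T$ and in $z$ preserve packets. A \emph{packet sum} is a sum over $T$ and $\lambda$ of $(T,\lambda)$-packets of size $\lambda^{-a}T^{-\mu}$, with uniform constants.

\begin{lemma}\label{lem:packet}
If $f$ is a packet sum in $\Nl$ supported in $r\leq6$, then $\|Ef\|_X\lesssim1$.
\end{lemma}

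\begin{proof}
We first show that $\chi_9Ef$ is a packet sum in $\Sl$. Let $w$ be a $(T,\lambda)$-packet of size $c$ in $\Nl$. By \eqref{M1}, $\partial_t^jEw=O(c\omega^j)$ in $\Sl$ on compact sets. By Sobolev embedding in space-time, two derivatives in $\Nl$ control the norm $\Sl$. Hence the equation $\Delta Ew=\partial_t^2Ew-w$ and elliptic regularity show, by induction on the number of derivatives, that the part of $\chi_9Ew$ in $t\sim T$ is a $(T,\lambda)$-packet of size $c$.

For some fixed $N$ we have $\|w\|_{L^1_tH^{-N}}\lesssim cT^{1/2}$. So by \eqref{M2} the part in $t\sim T_1\gg T$ is a $(T_1,1)$-packet of size $cT^{1/2}T_1^{-3/2}\leq cT/T_1$. These tails are acceptable, because
\[
\sum_{T\leq T_1}\sum_\lambda\lambda^{-a}T^{-\mu}\,T/T_1\lesssim T_1^{-\mu}.
\]

Now write
\[
Ef=\chi_7Ef+E_0\big([\Delta,\chi_7]Ef\big).
\]
The first term lives on blocks with $S\sim R$, where $\|\cdot\|_B\lesssim\|\cdot\|_{L^{q_0}}$. It is bounded in $X$ by \eqref{packet}, \eqref{sum} and $\sum\lambda^{1-a}<\infty$.

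The commutator is a packet sum in $L^2_tH^{-1/2}\subset H^{-1/2}_{t,z}$, and we may take its packets to be supported in the blocks $B(T,T)$. On $\{t\sim T,\ r\sim1\}$, the map $\iota$ followed by the dilation by $T^2$ has bounded derivatives, and so has its inverse. So for sources supported there the $H^{-1/2}_{t,z}$ norm controls the norm $\cN$. Thus \eqref{packet} gives the hypotheses of Proposition \ref{prop:cone}, with the second alternative.
\end{proof}

\subsection{General sources}
We call a source $f$ on $M$ \emph{admissible} if it is supported in $t\geq T_0$, has a decomposition \eqref{dec} with the same support condition which satisfies \eqref{A1}, and has the following property. For each $B$ and $\lambda$, one of the two bounds
\begin{equation}\label{A2}
\left.\begin{array}{r}(R/S)^{b/2}\|Z^jf_{B,\lambda}\|_B^*\\[2pt]\|Z^jf_{B,\lambda}\|_B^*+\|\Gamma Z^jf_{B,\lambda}\|_B^*\end{array}\right\}\leq C_j(\lambda R)^j\lambda^{-a}R^{-\mu}(S/R)^{2\kappa}
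\end{equation}
holds for all $j\geq0$.

\begin{proposition}\label{prop:M}
If $f$ is admissible, then $\|Ef\|_X\lesssim1$.
\end{proposition}

\begin{proof}
Write $f=f^0+f^1$ with $f^0=\chi_4f$. The cutoff only affects blocks with $S\sim R$, and $Z^j\chi_4=O(R^j)$ there. So both terms are admissible. By \eqref{Q},
\[
Ef=Qf^0+(1-\chi_2)E_0f^1+E\big(\Pi f^0-[\Delta,\chi_2]E_0f^1\big).
\]
By Lemma \ref{lem:block}, $f^1$ satisfies \eqref{H1} for all $j$, with only the first two summands of $\widetilde\cN$ involved. So Proposition \ref{prop:cone} bounds $E_0f^1$ in $X$. Multiplication by $1-\chi_2$ preserves this bound, again because it only affects blocks with $S\sim R$. By Lemma \ref{lem:packet}, it remains to bound $Qf^0$ and to show that the two sources in the last term are packet sums.

\emph{The terms $Qf^0$ and $\Pi f^0$.} Let $w=f^0_{B,\lambda}$, $T=R$ and $c=\lambda^{-a}T^{-\mu}$. Then $\|Z^jw\|_{L^{q_0'}}\lesssim c(\lambda T)^j$. The $k$-fold commutator of $Z$ with $Q$ is a polynomial in $t$ of degree at most $k$, whose coefficients are time invariant operators of order $-2$. Such operators map $L^{q_0'}$ to $L^{q_0}$. Hence $\|Z^jQw\|_{L^{q_0}}\lesssim c(\lambda T)^j$. Since $[\Gamma,Q]$ has order $-2$, \eqref{A1} and \eqref{exp} also give $\|\Gamma Qf_B^0\|_{L^{q_0}}\lesssim T^{-\mu}$. With \eqref{sum}, this proves $\|Qf^0\|_X\lesssim1$.

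The commutators of $Z$ with $\Pi$ have the same structure, with order $0$. On their microsupport $T^{-2}Z$ is elliptic, as $T_0$ is large. Therefore
\[
\|\partial^\alpha Z^j\Pi w\|_{L^{q_0'}}\lesssim\sum_{i\leq|\alpha|}\sum_{k\leq j}T^{j-k-2i}\|Z^{i+k}w\|_{L^{q_0'}}\lesssim c(\lambda T)^j(1+\omega)^{|\alpha|}.
\]
So $\Pi f^0$ is a packet sum.

\emph{The commutator.} Let $v=E_0f^1_{B',\lambda'}$, $\Omega=\lambda'R'$ and $c=\lambda'^{-a}R'^{-\mu}(S'/R')^\kappa$. Work in the region where $t\sim T$ and $r$ lies in a compact subinterval of $(1,4)$. There $v$ vanishes unless $R'\lesssim T$, and every $\cZ^jv$ solves the free equation. We claim that in this region
\begin{equation}\label{core}
\|\cZ^jv\|_{H^{1/2}_{t,z}}\lesssim c\,\Omega^j\min(1,\Omega/T)^\beta .
\end{equation}
Apply $\iota$ and the dilation by $T^2$. The bound $c\Omega^j$ then follows from \eqref{kss}, since for a local solution the $L^2_tH^{1/2}$ norm controls the $H^{1/2}_{t,z}$ norm on a smaller set. If $\Omega\ll T$, the region is outside the causal past of $B'$, so $\tilde v$ is a free wave there. We use \eqref{annulus} with $s=2$ and $\rho=T^{-2}$, over a time interval of length $O(T)$. This gives $c\Omega^jT^{1/2}(\Omega/T^2)^\beta$, and \eqref{core} follows since $\beta>\frac12$.

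The operator $T^{-2}\cZ$ is elliptic on the characteristic set of $\Box$. So on a smaller region $\partial^\alpha\cZ^jv$ is controlled by the functions $T^{-2i}\cZ^{i+j}v$ with $i\leq|\alpha|$. Hence the part of $[\Delta,\chi_2]v$ in $t\sim T$ is a $(T,\lambda)$-packet in $L^2_tH^{-1/2}$, with $\lambda=\max(1,\Omega/T)$ and size $c\min(1,\Omega/T)^\beta$.

Finally fix $T$ and $\lambda$, and sum over $B'$ and $\lambda'$. For $\lambda>1$ and $\lambda=1$ respectively, the total size is at most a constant times
\[
\sum_{R'\lesssim T}(\lambda T/R')^{-a}R'^{-\mu},\qquad\sum_{R'\lesssim T}\sum_{\lambda'}\lambda'^{\beta-a}R'^{\beta-\mu}T^{-\beta}.
\]
Both are $O(\lambda^{-a}T^{-\mu})$.
\end{proof}

\section{The nonlinear estimate}

In this section we show that $F(u)$ is admissible when $u\in X$. Note that $a>p$ in high dimensions. We begin with a one-dimensional lemma in the spirit of \cite{BM,Kat}. Fix $\sigma\in(\frac1q,a-1)$, and write $\Delta_h^2G(x)=G(x+h)+G(x-h)-2G(x)$.

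\begin{lemma}\label{lem:chain}
Let $\psi$ be real on $I=[-2,2]$. Put $D=\|\psi'\|_{W^{\sigma,q}(I)}$ and $A=\|\psi\|_{L^q(I)}+D$. For $0<h\leq1$,
\[
\|\Delta_h^2F(\psi)\|_{L^{q'}(-1,1)}\lesssim A^{p-1}\Big(h^aD+\int_{-h}^h\|\psi'(\cdot+s)-\psi'\|_{L^q(-1,1)}\,ds\Big).
\]
\end{lemma}

\begin{proof}
Since $\sigma>1/q$, the function $\psi'$ is continuous, $|\psi'|\lesssim D$ and $|\psi|\lesssim A$. Replacing $\psi(x\pm h)$ by $\psi(x)\pm h\psi'(x)$ produces an error bounded by the integral term. What remains is at most a constant times
\[
J=h^2|\psi'|^2(|\psi|+h|\psi'|)^{p-2}.
\]
If $p\geq a$, then $J\lesssim h^aA^{p-1}D$. If $p<a$, then $J\leq h^a|\psi'|^a|\psi|^{p-a}$, and $e:=(a-p)q'<1$. Let $I_k$ be the components of $\{\psi'\neq0\}$ in $I$, and let $M_k=\sup_{I_k}|\psi'|$. On $I_k$ the function $\psi$ is monotone, and its range has length at most $4M_k$. Hence
\[
\int_{I_k}|\psi'|^{aq'}|\psi|^{-e}dx\leq M_k^{aq'-1}\int_{\psi(I_k)}|v|^{-e}dv\lesssim M_k^{aq'-e}=M_k^q .
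\]
Unless $I_k=I$, the function $\psi'$ vanishes at an endpoint of $I_k$. Morrey's inequality on $I_k$ then gives
\[
M_k^q\lesssim\iint_{I_k\times I_k}\frac{|\psi'(x)-\psi'(x')|^q}{|x-x'|^{1+\sigma q}}\,dx\,dx'.
\]
In either case $\sum M_k^q\lesssim D^q$, and so $\|J\|_{L^{q'}}\lesssim h^aD^p$.
\end{proof}

Let $\eta_0(t)$ be smooth, equal to $0$ for $t\leq T_0$ and to $1$ for $t\geq T_0+1$.

\begin{proposition}\label{prop:nl}
We have $\|E(\eta_0F(u))\|_X\lesssim\|u\|_X^p$.
\end{proposition}

\begin{proof}
By homogeneity let $\|u\|_X=1$. We show that $f=\eta_0F(u)$ is admissible. Let $\zeta_B$ be a dyadic partition of unity in $(U,V)$ subordinate to the blocks, so that $Z^j\zeta_B=O(R^j)$. Put $f_B=\zeta_Bf$. Then \eqref{A1} follows from \eqref{holder}.

Fix $B$, and let $\Phi^s$ be the flow of $c_0Z/(4R)$. Put $\psi=r^{\frac{n-1}2}u$ and $G=F(\psi)$, so that $F(u)=r^{-\frac{(n-1)p}2}G$. Apply Lemma \ref{lem:chain} to $s\mapsto\psi(\Phi^s(t,z))$, and integrate over the starting point $(t,z)$ using H\"older's inequality. Since $\sigma<a-1$, Fubini's theorem bounds the contribution of $D$ by $[u]_B$. With differences taken along $\Phi^s$, we obtain as in \eqref{holder}
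\[
\big\|r^{-\frac{(n-1)p}2}\Delta_h^2G\big\|_B^*\lesssim h^aSR^{1-m}\big(\|u\|_B+[u]_B\big)^{p-1}[u]_B .
\]
Since $\frac b2+\kappa<\mu$, we have $[u]_B\lesssim S^{-\mu}$. So the right side multiplied by $(R/S)^{b/2}$ is at most
\begin{equation}\label{second}
Ch^aR^{-\mu}S^{2-m-\mu(p-1)}(R/S)^{1-m+b+\kappa}\lesssim h^aR^{-\mu}(S/R)^{2\kappa}.
\end{equation}

Let $\varrho\in C_c^\infty(-\frac14,\frac14)$ be even with integral $1$, and put $\mathcal M_\lambda G=\int G\circ\Phi^{s/\lambda}\varrho(s)\,ds$. Then
\[
G=\mathcal M_1^2G+\sum_{\lambda\geq2}(\mathcal M_\lambda+\mathcal M_{\lambda/2})(\mathcal M_\lambda-\mathcal M_{\lambda/2})G .
\]
Define $f_{B,\lambda}$ by multiplying these terms by $\zeta_B\eta_0r^{-\frac{(n-1)p}2}$. Each derivative $Z$ falls on this factor or on the first mollifier, and costs $O(\lambda R)$.

For $\lambda\geq2$, $(\mathcal M_\lambda-\mathcal M_{\lambda/2})G$ is a combination of averages of $\Delta_h^2G$ with $h\lesssim1/\lambda$. So \eqref{second} gives the first bound in \eqref{A2}. For $\lambda=1$ we use \eqref{holder} and
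\[
S^{1-\mu p}R^{1-m}\leq R^{-\mu}(S/R)^{2\kappa}.
\]
This gives the first bound in \eqref{A2} if $R\lesssim S$. If $R\gg S$, the block lies in the conic region, where $\Gamma$ commutes with $\Phi^s$, and we get the second bound. Proposition \ref{prop:M} completes the proof.
\end{proof}

\section{Global existence}

In this section we prove Theorem \ref{main}. We move the initial time to $T_0$.

We first record a consequence of the Strichartz estimate and H\"older's inequality. On a bounded space-time region, and for a time interval $I$,
\begin{equation}\label{lip}
\|Ef\|_{L^q(t\in I)}\lesssim|I|^{\frac1q-\frac1{q_0}}\|f\|_{L^{q'}(t\leq\sup I)} .
\end{equation}
Also $F:L^q\to L^{q'}$ is Lipschitz on bounded sets. Working on successive short intervals, we conclude that solutions are unique, and that Picard iterates which are locally bounded in $L^q$ converge locally in $L^q$.

\emph{The local solution.} Let $\zeta(t)$ be smooth, equal to $1$ for $|t-T_0|\leq2$ and supported in $|t-T_0|<3$. Consider the map $u\mapsto\zeta v$, where $\Box v=\zeta F(u)$ and $v$ has the data $(u_0,u_1)$ at $T_0$. It preserves the support condition $r\leq1+|t-T_0|$. Lemma \ref{lem:chain}, applied along coordinate directions, gives
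\[
\|F(u)\|_{B^a_{q',\infty}}\lesssim\|u\|^p_{B^a_{q,\infty}}
\]
for the space-time Besov norms. By mollification we write $\zeta F(u)=\sum f_\lambda$, with supports in a fixed compact set and $\|\partial^\alpha f_\lambda\|_{L^{q_0'}}\lesssim\lambda^{|\alpha|-a}\|u\|^p_{B^a_{q,\infty}}$. We decompose the data in the same way, using $a+\frac12<2$.

Apply the local Strichartz and energy estimates to the differentiated equation. The commutators are handled by Gronwall's inequality, and the initial values by the trace bound $W^{1,q_0'}\to H^{-1/2}$. We obtain $v=\sum v_\lambda$ on $|t-T_0|\leq3$, with
\begin{equation}\label{loc}
\|\partial^\alpha v_\lambda\|_{L^{q_0}}+\|\partial^\alpha(v_\lambda,\partial_tv_\lambda)\|_{L^\infty_t(H^{1/2}\times H^{-1/2})}\lesssim\lambda^{|\alpha|-a}\big(\epsilon+\|u\|^p_{B^a_{q,\infty}}\big).
\end{equation}
So the map preserves a ball of radius $C\epsilon$ in $B^a_{q,\infty}$, and it is a contraction there for the $L^q$ norm. Its fixed point $u^\flat$ solves \eqref{eq} for $|t-T_0|\leq2$. By \eqref{loc}, $\|(1-\eta_0)u^\flat\|_X\lesssim\epsilon$, and $w=[\partial_t^2,\eta_0]u^\flat$ is $\epsilon$ times a packet sum in $\Nl$ supported in $r\leq6$.

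\emph{The global solution.} We iterate the map
\[
u\mapsto(1-\eta_0)u^\flat+Ew+E(\eta_0F(u)),
\]
starting from $0$. The iterates are supported in $U\geq T_0-7$. By Lemma \ref{lem:packet} and Proposition \ref{prop:nl}, they are bounded by $C\epsilon$ in $X$ if $\epsilon$ is small. By \eqref{lip} they converge locally in $L^q$ to a fixed point $u$, with $\|u\|_B\lesssim\epsilon S^{-\mu}$.

For $t\leq T_0$ we have $u=u^\flat$. For $t\geq T_0-1$ we have $\Box u=\eta_0F(u)+(1-\eta_0)F(u^\flat)$. By \eqref{lip}, $u=u^\flat$ up to the time $T_0+1$. Hence $u$ solves \eqref{eq} for all $t\geq T_0$. Continuity in $H^{1/2}$ follows from the Strichartz estimate, since $F(u)\in L^{q_0'}_{\mathrm{loc}}$. Finally,
\[
\|(UV)^\gamma u\|_{L^q(B)}\lesssim\epsilon S^{\gamma+\frac1q-\mu}R^{\gamma-\gamma_*}.
\]
This is summable over all blocks when $\gamma<\gamma_*$, because $\gamma_*+\frac1q=b<\mu$. This proves \eqref{decay} and completes the proof of Theorem \ref{main}.

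\section{Blow-up and failure of the weighted Strichartz inequality}

\subsection{Proof of Theorem \ref{blow}}
We follow \cite{Sid,YZ}. Let $\phi_0=(1-\chi_1)r^{-\frac{n-2}2}I_{\frac{n-2}2}(r)$, where $I_l$ is the modified Bessel function. Then $(\Delta-1)\phi_0\in C_c^\infty(M)$. The function $\phi=\phi_0+(1-\Delta)^{-1}(\Delta-1)\phi_0$ solves $\Delta\phi=\phi$ and differs from $\phi_0$ by a bounded function. By the maximum principle, $0<\phi\lesssim r^{-\frac{n-1}2}e^r$.

Suppose that $u$ is a global solution. It is supported in $r\leq t+C$. The function $G(t)=\int u\phi$ satisfies $G''\geq G$, so $G\gtrsim e^t$ for $t\geq1$. Let $A(t)=\int u$, so that $A''=\int|u|^p$. H\"older's inequality gives
\[
A''\gtrsim t^{(n-1)(1-\frac p2)},\qquad A''\gtrsim t^{-n(p-1)}A^p\qquad(t\geq1).
\]
The first bound implies $A\gtrsim t^k$ for large $t$, with $k=n+1-\frac{(n-1)p}2\geq1$. By the lemma of Sideris \cite{Sid}, this and the second bound force blow-up if $(p-1)k>n(p-1)-2$. That inequality is equivalent to $p<p_S$.

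\subsection{Proof of Theorem \ref{fail}}
For a nontrapping example take $\R^n$ with the metric $ds^2+w(s)^2g_{\mathbb S^{n-1}}$, where $w'>0$, $w=s$ near $0$, and $w'=\frac12$ for large $s$. It is nontrapping because $\int w\,ds$ is a proper strictly convex function.

Written in block norms, \eqref{gls} says that for $f$ supported in $B'$
\begin{equation}\label{glsblock}
\|Ef\|_B\lesssim(SR)^{\gamma_*-\gamma_1}(S'R')^{\gamma_2-1/q}(R'/S)^b\|f\|^*_{B'} .
\end{equation}
Let $L$ be large and dyadic, and let $N$ be a large fixed integer. Take $S'=1$, $R'=S=L^N$ and $R=L^{2N}$. Put $\xi=U/S$ and $\eta=S/V'$. We take $\xi$ near $1$, $\eta$ near $\frac12$, $U'\in[1,2]$ and $V\sim R$. Only the conic region is then involved, so \eqref{riemann} applies, with $\sin^2\frac\alpha2=\xi\eta+O(L^{-N})$. This error is negligible below.

Let $\pi_k$ be the projection onto spherical harmonics of degree $k$, on which $\nu=2k+n-2+O(1/k)$. Let $\varphi\in C_c^\infty(\frac12,2)$ equal $1$ near $1$, and let $\chi$ be a cutoff equal to $1$ near $\frac12$. Choose $f$ so that
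\[
r^{\frac{n-1}2}f=1_{[1,2]}(U')\,\chi(\eta)e^{-4iL\eta}\sum_k\varphi(k/L)\pi_k(y,y_0).
\]
(The inequality \eqref{gls} is linear, so complex sources are allowed.) Then $\|f\|^*_{B'}\lesssim SL^{(n-1)/q}$.

At the antipodal point, $\pi_k(-y_0,y_0)$ is $(-1)^k$ times a polynomial in $k$ of degree $n-2$. By \eqref{legendre},
\[
\psi(U,V,-y_0)=SL^{n-\frac52}\Big(\sum_\pm\int\sum_ke^{\pm ik(2\alpha-\pi)}A_\pm(k/L,\alpha)\,\eta^{-2}\chi(\eta)e^{-4iL\eta}d\eta+o(1)\Big).
\]
Here $A_\pm(x,\alpha)$ converges in $C^\infty$, as $L\to\infty$, to $\varphi(x)x^{n-5/2}$ times a nonvanishing function of $\alpha$. Put $\alpha=\frac\pi2+\frac sL$. By Poisson summation, the sum over $k$ is $L\int e^{\pm2isx}A_\pm(x,\alpha)\,dx+O(L^{-\infty})$, which decays rapidly in $s$. Moreover
\[
4L\eta=2L/\xi+2s/\xi+O(s^2/L).
\]
By Fourier inversion, the modulus of the $+$ term tends to a nonzero multiple of $\varphi(1/\xi)$, and the $-$ term tends to $0$. Hence $|\psi(U,V,-y_0)|\gtrsim SL^{n-5/2}$ for $\xi$ near $1$. Bernstein's inequality on $Y$ now gives
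\[
\|Ef\|_B\gtrsim SL^{n-\frac52-\frac{n-1}q}\gtrsim L^{2b-\frac32}\|f\|^*_{B'} .
\]
For $n\geq12$ we have $p_S<\frac43$, and so $b\geq1/p_S>\frac34$. This contradicts \eqref{glsblock} when $\gamma_*-\gamma_1$ and $\gamma_2-\frac1q$ are small.

\end{document}
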